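# Inference for sparsely sampled nonlinear diffusions under non-ignorable dropout

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study functional data generated by a multivariate stochastic differential equation whose drift and diffusion matrix are unknown smooth functions of both time and state. Each subject is measured at two random times and may drop out because of values that are never recorded. Suppose first that the dropout hazard is an unknown smooth function of time and the current state. Then drift, diffusion and hazard are all identified, even if the two visits are never close together, and the drift can be estimated as fast as without dropout. Suppose next that dropout is arbitrary apart from a bound on its rate. Then drift and diffusion remain estimable, at slower rates, when arbitrarily short gaps between visits occur, while the drift is not identified when gaps are bounded below. We determine the minimax rates for the drift up to constants, including a logarithmic factor, in every dimension. We do the same for the diffusion matrix in the main cases.

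## 1 Introduction

In functional data analysis, each of $N$ subjects contributes a random curve, of which often only a few values are seen. Prediction bands and first-passage times depend on the law of the curve, and not only on its first two moments. A natural model for that law is the stochastic differential equation (SDE)
$$
dX(t)=b(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\qquad t\in[0,1],\quad X(t)\in\mathbb R^d, \tag{1}
$$
with drift $b$ and diffusion matrix $a=\sigma\sigma^\top$.

For continuously observed replicates, nonparametric drift estimation is well understood; see Comte and Genon-Catalot (2020), Della Maestra and Hoffmann (2022) and, under censoring, Huang (2026). Under sparse sampling, the available rates concern scalar equations with a prescribed dependence on the state. Mohammadi et al. (2024) estimate time-varying coefficients in such equations from moments. Zhou and Müller (2024) reconstruct Gaussian trajectories from short snippets. Ganguly et al. (2025) give an algorithm for nonlinear drifts. For one long, time-homogeneous scalar path, optimal rates are due to Gobet et al. (2004) and, with random sampling times, to Chorowski and Trabs (2016).

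The closest work is Aue, Hörmann and Ofner (2026). They treat the scalar linear case $b(t,x)=b_1(t)x+b_2(t)$, $\sigma=\sigma(t)$, with sampling that stops once a recorded value exceeds a threshold. Their rates are optimal up to logarithms. They list nonlinear equations, other dropout mechanisms and a finer study of the rates as directions for further work.

Their dropout rule is missing at random in the sense of Rubin (1976), and so can be ignored in the likelihood. Subjects also leave studies because their condition changes *between* visits. Such dropout is non-ignorable, and it is usually handled by parametric models (Diggle and Kenward, 1994). Parametric models for diffusions with state-dependent killing appear in Woodbury and Manton (1977) and Bibbona and Ditlevsen (2013).

We treat the full model (1), with two visits per subject and non-ignorable dropout. Let $\beta$ be the smoothness of $b$, let $\alpha$ be that of $a$, and let $D$ be the effective dimension of time and state, which is $d+1$ for ordinary Hölder classes. We obtain the following minimax rates for squared error.

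| Dropout | Target | Short gaps occur | Gaps bounded below |
|---|---|---|---|
| Markov hazard | drift, hazard | $(N\log N)^{-\frac{2\beta}{2\beta+D+4}}$ | $N^{-\frac{2\beta}{2\beta+D+4}}$ |
| Markov hazard | diffusion, $d\ge2$ | $N^{-\frac{2\alpha}{2\alpha+D+2}}$ | $N^{-\frac{2\beta}{2\beta+D+4}}$ if $\alpha=\beta$ |
| Unspecified | drift | $N^{-\frac{2\beta}{6\beta+D}}$ | not identified |
| Unspecified | diffusion | $N^{-\frac{2\alpha}{3\alpha+D}}$ | not studied |

We know of no earlier minimax rate for (1) under sparse sampling, even without dropout.

Our main estimator rests on the fact that regressions of the second visit on the first solve a backward equation with coefficients $a$, $b$ and the hazard. Estimating equations built from the generator go back to Hansen and Scheinkman (1995) and Duffie and Glynn (2004). We take from Bal and Uhlmann (2013) the idea of reading coefficients off finitely many solutions, with non-degeneracy obtained from unique continuation. The short-time expansion used for $a$ is in the spirit of Stanton (1997). Our scalar lower bound adapts the divergence-form perturbations of Gobet et al. (2004).

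Section 2 introduces the processes, and Section 3 the sampling and dropout mechanisms. Section 4 defines the estimators, Section 5 states the rates, and Section 6 concludes. All proofs are in the Appendix.

## 2 Diffusion processes

### 2.1 Definition

Fix $\gamma\in(0,2]$, and put $D=d+\gamma$ and $\|(t,x)\|=|t|^{1/\gamma}+|x|$. Give the derivative $\partial_t^i\partial_x^j$ and the monomial $t^ix^j$ the weight $\gamma i+|j|$. A function on $[0,1]\times\mathbb R^d$ belongs to $\mathcal H^\beta(K)$ if each derivative $F$ of weight $w<\beta$ exists and satisfies two conditions:

- $|F|\le K$;
- $F(z')$ differs from the Taylor polynomial of $F$ at $z$, with terms of weight less than $\beta-w$, by at most $K\|z'-z\|^{\beta-w}$.

Such a function has smoothness $\beta$ in space and $\beta/\gamma$ in time. The choice $\gamma=1$ gives an ordinary Hölder ball.

Fix a non-integer $\beta>2$ and $\alpha\in[\beta,\beta+1]$. A triple $\theta=(a,b,\lambda)$ is *admissible* if $a\ge K^{-1}\mathrm{Id}$ has entries in $\mathcal H^\alpha(K)$, and if $\lambda\ge0$ and the entries of $b$ lie in $\mathcal H^\beta(K)$. The function $\lambda$ will be the dropout hazard. The process $X$ solves (1) with $\sigma=a^{1/2}$, and $X(0)$ is independent of $W$ with an unknown law.

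### 2.2 The backward equation

Write $J\varphi=(\tfrac12\nabla^2\varphi,\nabla\varphi,-\varphi)$. Both $J\varphi$ and $\theta$ take values in the Euclidean space $\mathbb V=\mathrm{Sym}_d\times\mathbb R^d\times\mathbb R$. Define
$$
\mathcal Au=\partial_su+\langle Ju,\theta\rangle,\qquad
P_{s,t}\varphi(x)=\mathbb E\Big[\varphi(X(t))\,e^{-\int_s^t\lambda(r,X(r))\,dr}\,\Big|\,X(s)=x\Big].
$$
Because $\gamma\le2$, admissible coefficients are bounded in the parabolic Hölder space $C^{\beta/2,\beta}$. We use three classical facts.

**(F1)** For $\varphi\in C_c^\infty$, the function $(s,x)\mapsto P_{s,t}\varphi(x)$ is the unique bounded classical solution of $\mathcal Au=0$ on $[0,t]\times\mathbb R^d$ with $u(t,\cdot)=\varphi$. Its $C^{1+\beta/2,\,2+\beta}$ norm is at most a constant times $\|\varphi\|_{C^{2+\beta}}$, uniformly in $t$ and $\theta$. This is Theorem IV.5.1 of Ladyzhenskaya et al. (1968), combined with the Feynman–Kac formula.

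**(F2)** The operator $P_{s,t}$ has a positive kernel $p(s,x;t,y)$, given by Levi's parametrix series. Its $x$-derivatives up to order two are continuous for $s<t$ and obey Gaussian bounds (Friedman, 1964, Chapters 1–2).

**(F3)** The adjoint $P_{s,t}^*$ is injective on $L^2(\mathbb R^d)$. This is the backward uniqueness theorem of Lions and Malgrange (1960). It applies because the forward equation can be written as $\partial_t\zeta=\frac12\operatorname{div}(a\nabla\zeta)+\tilde b\cdot\nabla\zeta+\tilde c\zeta$, with $a$ uniformly elliptic and $C^1$ in time, and with $\tilde b,\tilde c$ bounded.

## 3 Sparse sampling and non-ignorable dropout

### 3.1 Sparse sampling

Each subject has two scheduled visits $0<S<T<1$, with density $g$ and independent of $X$. Their gap is $\Delta=T-S$. We estimate the coefficients on a box $Q=[t_-,t_+]\times Q_x$, which lies in the interior of a box $Q'=[t_-',t_+']\times Q_x'\subset(0,1)\times\mathbb R^d$. For some $\Delta_0>0$, the design is of one of two kinds.

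**(S) Short gaps occur.** The density $g$ is bounded away from zero on $\{t_-'\le s\le t_+',\ 0<t-s<\Delta_0\}$.

**(L) All gaps are long.** The density $g$ vanishes for $t-s<\Delta_0$. It is bounded away from zero on $[t_-',t_+']\times\mathcal T$ for some open interval $\mathcal T$.

The uniform design of Aue et al. (2026) satisfies (S).

### 3.2 Non-ignorable dropout

Let $R_1=1$ if the first measurement is taken and the subject remains eligible for the second. Let $R_2\le R_1$ indicate that the second measurement is taken. We observe $N$ independent copies of
$$
(S,\ T,\ R_1,\ R_1X(S),\ R_2,\ R_2X(T)).
$$
Throughout, $\mathbb P(R_1=1\mid S,T,X)$ is an arbitrary unknown function of $S$ and the path up to time $S$. For the second visit we consider two models.

**(H) Markov hazard.** $\ \mathbb P(R_2=1\mid R_1=1,S,T,X)=\exp\big(-\int_S^T\lambda(r,X(r))\,dr\big)$, with $\lambda$ unknown.

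**(U) Unspecified dropout.** $\ \mathbb P(R_2=0\mid R_1=1,S,T,X)\le K\Delta$.

Model (U) contains (H), and allows dependence on the whole path and on unobserved frailties. The threshold rule of Aue et al. (2026) is the case $R_1=\mathbf 1\{X(S)\le\delta_0\}$ and $\lambda=0$. Recording the value that triggers such a withdrawal changes none of our results.

### 3.3 Inference under non-ignorable dropout

A *test pair* consists of a bounded probability density $k$ on $[0,1]$ and a function $\varphi\in C_c^\infty(\mathbb R^d)$. For a fixed $x_0$, set
$$
Y=\varphi(x_0)+\frac{k(T)}{g(T\mid S)}\big\{R_2\varphi(X(T))-\varphi(x_0)\big\},\qquad
u(s,x)=\int k(t)P_{s,t}\varphi(x)\,dt. \tag{2}
$$

**Proposition 1.** *Assume (H), with $\theta$ admissible, and let $k$ vanish on $[0,s_1]$. If $s\le s_1$ and $g(s,\cdot)>0$ wherever $k>0$, then*
$$\mathbb E[Y\mid R_1=1,S=s,X(S)=x]=u(s,x).$$
*On $[0,s_1]\times\mathbb R^d$, the function $u$ solves $\mathcal Au=0$ and satisfies the norm bound in (F1).*

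Each test pair therefore gives one linear equation for $\theta(z)$ with identified coefficients. Finitely many of these equations determine $\theta$.

**Proposition 2.** *Let $\mathcal T\subset(t_+,1)$ be an open interval. There are $c>0$ and finitely many test pairs $(k_j,\varphi_j)$, with $k_j$ supported in $\mathcal T$, such that*
$$\sum_j\langle Ju_j(z),\ell\rangle^2\ge c|\ell|^2$$
*for all $\ell\in\mathbb V$, all $z\in Q$ and all admissible $\theta$.*

## 4 Estimation

Fix $z_0=(t_0,x_0)\in Q$ and a bandwidth $h$. Only subjects with $R_1=1$ are used. Least squares problems are solved with minimum norm. Each final estimate is projected onto a fixed ball containing all admissible values.

### 4.1 Estimation from the backward equation

Under (L), take the test pairs of Proposition 2. Under (S), take the single weight
$$
k(t)=\frac{4}{\gamma\log(1/h)}\,\frac{\mathbf 1\{h^{\gamma/2}\le t-t_0\le h^{\gamma/4}\}}{t-t_0}. \tag{3}
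$$
Combine it with $\varphi_j(y)=\varphi_j^\circ(y-x_0)$, where the fixed functions $\varphi_j^\circ\in C_c^\infty$ agree near the origin with the monomials of degree at most two. An increment over a gap $\Delta$ has variance of order $\Delta$, so (3) weights observations by their precision. The divergence of $\int d\Delta/\Delta$ produces the logarithm in the rate.

Put $n_0=\lfloor\beta/\gamma\rfloor$, $M=n_0+\lceil h^{\gamma-2}\rceil$ and $t_i=t_0+2ih^2$ for $|i|\le M$. On each cell
$$[t_i-h^2,t_i+h^2)\times(x_0+[-h,h]^d),$$
fit a polynomial $\hat u_j$ of degree $\lfloor\beta\rfloor+2$ in $(S,X(S))$ to the response (2) of the $j$th test pair. Let $\hat{\mathbf J}_i$ be the matrix with rows $J\hat u_j(t_i,x_0)$, and let $\hat y_i$ be the vector with entries $-\partial_s\hat u_j(t_i,x_0)$.

The estimator is $\hat\theta(z_0)=\hat\vartheta(0)$, where $\hat\vartheta$ minimizes
$$
\sum_{l=0}^{n_0}\Big|\frac1{2M+1}\sum_{|i|\le M}(i/M)^l\big\{\hat{\mathbf J}_i\,\vartheta(i/M)-\hat y_i\big\}\Big|^2 \tag{4}
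$$
over $\mathbb V$-valued polynomials $\vartheta$ of degree at most $n_0$.

### 4.2 Estimation from increments

Under (S), choose a second bandwidth $\tau\le h^2$. Keep the subjects with
$$|S-t_0|\le h^\gamma,\qquad |X(S)-x_0|_\infty\le h,\qquad \tau<\Delta\le2\tau.$$
Regress the responses
$$
Y_b=\frac{R_2\,(X(T)-X(S))}{\Delta},\qquad Y_a=\frac{R_2\,(X(T)-X(S))(X(T)-X(S))^\top}{\Delta}
$$
on polynomials in $(S,X(S),\Delta)$ of a sufficiently large degree, depending only on $\alpha$ and $\gamma$. The fitted values at $(t_0,x_0,0)$ define $\tilde b(z_0)$ and $\tilde a(z_0)$.

## 5 Convergence rates

### 5.1 Assumptions

**Assumption 1.** The triple $\theta$ is admissible. Under (U), we set $\lambda=0$.

**Assumption 2.** The density $g$ is fixed, known and bounded.

**Assumption 3.** The sub-density of $(S,X(S))$ on $\{R_1=1\}$ lies in $[K^{-1},K]$ on $Q'$.

Assumption 3 requires no smoothness. For a threshold rule, it requires $Q'$ to lie below the threshold. We take $K$ sufficiently large in terms of $d$, $g$ and $Q'$.

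Define the minimax risk
$$
\mathcal R_N(b)=\inf_{\hat b}\,\sup\ \mathbb E\int_Q|\hat b-b|^2 .
$$
The supremum runs over all coefficients, initial laws and dropout mechanisms allowed by the assumptions. Define $\mathcal R_N(a)$ and $\mathcal R_N(\lambda)$ in the same way. The symbols $\lesssim$ and $\simeq$ denote bounds up to constants that do not depend on $N$ or on the unknown law.

### 5.2 Results

**Theorem 3 (Markov hazard, short gaps).** *Under Assumptions 1–3, (H) and (S), for every $d\ge1$,*
$$
\mathcal R_N(b)\simeq\mathcal R_N(\lambda)\simeq(N\log N)^{-2\beta/(2\beta+D+4)},\qquad
\mathcal R_N(a)\lesssim N^{-2\alpha/(2\alpha+D+2)}.
$$
*The bound for $a$ is sharp up to a constant if $d\ge2$. If $d=1$ and $\alpha=\beta+1$, then $\mathcal R_N(a)\gtrsim(N\log N)^{-2\alpha/(2\alpha+D+2)}$.*

The rates are attained by $\hat\theta$ with $h=(N\log N)^{-1/(2\beta+D+4)}$, and by $\tilde a$ with $h=N^{-1/(2\alpha+D+2)}$ and $\tau=h^2$.

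**Theorem 4 (Markov hazard, long gaps).** *Under Assumptions 1–3, (H) and (L), for every $d\ge1$,*
$$
\mathcal R_N(b)\simeq\mathcal R_N(\lambda)\simeq N^{-2\beta/(2\beta+D+4)},\qquad
\mathcal R_N(a)\lesssim N^{-2\beta/(2\beta+D+4)}.
$$
*If $d\ge2$, then $\mathcal R_N(a)\gtrsim N^{-2\alpha/(2\alpha+D+4)}$, which matches the upper bound when $\alpha=\beta$.*

Here the rates are attained by $\hat\theta$ with $h=N^{-1/(2\beta+D+4)}$.

In both theorems, the lower bounds for $a$ and $b$ already hold when no subject drops out. An unknown non-ignorable hazard therefore does not slow the estimation of the drift.

Aue et al. (2026) found that in their model the diffusion coefficient is easier to estimate than the drift. Theorems 3 and 4 show that in model (1), with $d\ge2$ and $\alpha=\beta$, this advantage is created by short gaps and disappears without them.

**Theorem 5 (Unspecified dropout).** *Let Assumptions 1–3 and (U) hold, with any $d\ge1$.*

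*(i) Under (S),*
$$
\mathcal R_N(b)\simeq N^{-2\beta/(6\beta+D)},\qquad \mathcal R_N(a)\simeq N^{-2\alpha/(3\alpha+D)}.
$$

*(ii) Under (L), two members of the model have different drifts on $Q$ and the same law of the data.*

The rates in (i) are attained by $\tilde b$ with $h=N^{-1/(6\beta+D)}$ and $\tau=h^{2\beta}$, and by $\tilde a$ with $h=N^{-1/(3\alpha+D)}$ and $\tau=h^\alpha$. As smoothness grows, the exponents tend to $1/3$ and $2/3$, whereas those of Theorem 3 tend to $1$. This is the price of leaving the dropout unmodelled.

**Remark 1.** The upper bounds hold pointwise, uniformly on $Q$. Those of Theorem 3 only need (1) to be well posed and $\theta$ to agree on $Q'$ with an admissible triple. Indeed, the estimators use second measurements only when the gap is at most $N^{-c}$ and the first measurement is close to $Q$. The probability that any such path leaves $Q'$ between visits is $O(\exp(-N^{c'}))$. Off this event, the records used can be coupled to equal those generated by the admissible triple. Unbounded drifts, such as linear ones, are therefore covered.

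## 6 Conclusion

Two measurements per subject suffice to estimate a nonlinear, time-inhomogeneous, multivariate diffusion under non-ignorable dropout. It is enough to have either a smooth Markov hazard or short gaps in the design. With neither, the drift is not identified.

Some questions remain open. Under (H), our bounds for a scalar diffusion coefficient differ by a logarithmic factor under (S) when $\alpha=\beta+1$. They are not shown to be sharp in the other scalar cases, nor under (L) when $\alpha>\beta$. We have not treated $\gamma>2$, so our lower bounds do not apply to the linear submodel, in which faster rates hold. Data-driven bandwidths, unknown designs and measurement error are also left open.

## Appendix A Proofs of the main results

The auxiliary Lemmas 6–10 are stated and proved in Appendices B and C. All bounds are for large $N$.

### A.1 Identification

**Proof of Proposition 1.** Condition on $R_1=1$, $S=s$ and $X(S)=x$. By the condition on $R_1$ and the Markov property, $T$ has density $g(\cdot\mid s)$, and the future of $X$ is an independent diffusion started at $(s,x)$. Given also $T=t$, (H) shows that $R_2\varphi(X(T))$ has mean $P_{s,t}\varphi(x)$. Integrating over $t$ gives the regression identity. The remaining claims follow by integrating (F1) against $k$. ∎

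**Proof of Proposition 2.** Fix $\theta$, $z_0\in Q$ and $\ell\in\mathbb V$. Suppose that $\langle Ju(z_0),\ell\rangle=0$ for every test pair with $k$ supported in $\mathcal T$. For $t>t_0$, put
$$\zeta(t,y)=\langle J_xp(t_0,x;t,y),\ell\rangle\big|_{x=x_0}.$$
By (F2), $\zeta$ is continuous and $\zeta(t,\cdot)\in L^2$. The hypothesis says that $\iint k(t)\varphi(y)\zeta(t,y)\,dy\,dt=0$ for all such pairs. Hence $\zeta(t,\cdot)=0$ for $t\in\mathcal T$.

Differentiating the Chapman–Kolmogorov identity gives $\zeta(t,\cdot)=P^*_{r,t}\zeta(r,\cdot)$ for $t_0<r<t$. By (F3), $\zeta(r,\cdot)=0$, so $\langle JP_{t_0,r}\varphi(x_0),\ell\rangle=0$ for all $\varphi$. Letting $r\downarrow t_0$ and using (F1) gives $\langle J\varphi(x_0),\ell\rangle=0$ for all $\varphi$. Thus $\ell=0$.

It remains to make this uniform. By Arzelà–Ascoli, the admissible triples form a compact set under locally uniform convergence. For a fixed test pair, $Ju(z)$ is continuous in $(\theta,z)$. Indeed, (F1) makes the solutions precompact in $C^{1,2}_{\rm loc}$, and uniqueness identifies every limit. The open sets $\{\langle Ju(z),\ell\rangle\ne0\}$, indexed by test pairs, therefore cover the compact set of all $(\theta,z,\ell)$ with $|\ell|=1$. A finite subcover proves the claim. ∎

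### A.2 Upper bounds

**The estimator $\hat\theta$ in Theorems 3 and 4.**

*Step 1: the responses.* Let $v$ bound the conditional variance of the responses (2) on all cells. Under (L), $v\lesssim1$.

Under (S), the cells lie within $O(h^\gamma)$ of $t_0$ in time, and so precede the support of $k$. For $(s,x)$ in a cell and $t$ in that support,
$$
\mathbb E\big[\{R_2\varphi(X(T))-\varphi(x_0)\}^2\ \big|\ R_1=1,S=s,X(S)=x,T=t\big]\lesssim(t-s)+h^2\lesssim t-t_0 .
$$
Hence $v\lesssim\int k(t)^2(t-t_0)\,dt\lesssim1/\log(1/h)$.

Let $\mathbf J_i$ and $y_i$ be defined as in Section 4.1, with $u_j$ in place of $\hat u_j$. Proposition 1 gives
$$\mathbf J_i\,\theta(t_i,x_0)=y_i,\qquad \mathbf J_i=\mathbf J_0+O(h^\gamma).$$
The smallest singular value of $\mathbf J_0$ is bounded below. Under (L), this is Proposition 2. Under (S), (F1) gives $Ju_j(z_0)=J\varphi_j^\circ(0)+O(h^{\gamma/4})$, and the vectors $J\varphi_j^\circ(0)$ form a basis of $\mathbb V$.

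*Step 2: the cells.* On each cell, $u_j$ is within $O(h^{\beta+2})$ of its parabolic Taylor polynomial. The expected number of subjects in a cell is of order $Nh^{d+2}\gtrsim h^{-2\beta}$. We apply Lemma 6 to all cells at once, and discard a design event of probability $O(\exp(-N^c))$.

Given the design points, the entries of $\hat{\mathbf J}_i$ and $\hat y_i$ then have bias $O(h^\beta)$ and variance $O(v/(Nh^{d+6}))$. They are conditionally independent across cells. There are $2M+1\simeq h^{\gamma-2}$ cells. So any average of these errors with bounded deterministic weights has mean square at most a constant times
$$
e_N^2=h^{2\beta}+\frac{v}{Nh^{D+4}} .
$$

*Step 3: the linear system.* Identify $\vartheta$ with its coefficients and write (4) as $|\hat\Gamma\vartheta-\hat y|^2$. Let $\Gamma$ be $\hat\Gamma$ with $\mathbf J_i$ in place of $\hat{\mathbf J}_i$. Then $\Gamma=\mathbf G_M\otimes\mathbf J_0+O(h^\gamma)$, where $\mathbf G_M$ is the Gram matrix of $1,\dots,t^{n_0}$ under the uniform law on $\{i/M:|i|\le M\}$. This matrix is positive definite for each $M\ge n_0$ and has a positive definite limit as $M\to\infty$. Hence the smallest singular value of $\Gamma$ is bounded below.

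Let $\vartheta^*$ be the rescaled Taylor polynomial of $\theta(\cdot,x_0)$ at $t_0$. Its coefficients are bounded, $\vartheta^*(0)=\theta(z_0)$, and $\vartheta^*(i/M)=\theta(t_i,x_0)+O(h^\beta)$. Therefore
$$
\hat{\mathbf J}_i\vartheta^*(i/M)-\hat y_i=(\hat{\mathbf J}_i-\mathbf J_i)\vartheta^*(i/M)-(\hat y_i-y_i)+O(h^\beta).
$$
By Step 2, both $\hat\Gamma-\Gamma$ and $\hat\Gamma\vartheta^*-\hat y$ have mean square $O(e_N^2)$.

By Chebyshev's inequality, $\hat\Gamma$ has a bounded left inverse outside an event of probability $O(e_N^2)$. When it does, $|\hat\vartheta-\vartheta^*|\lesssim|\hat\Gamma\vartheta^*-\hat y|$. On the exceptional event, the projected estimator is bounded. Thus $\mathbb E|\hat\theta(z_0)-\theta(z_0)|^2\lesssim e_N^2$, and the stated bandwidths give the stated rates. ∎

**The estimator $\tilde a$ in Theorem 3.** Let $\mathcal A_0$ be $\mathcal A$ with its coefficients replaced by their Taylor polynomials at $z_0$, of weight less than $\alpha$ for $a$ and less than $\beta$ for $b$ and $\lambda$. Fix $(s,x,\Delta)$ in the regression window. Put
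$$\psi_0(t,y)=(y-x)(y-x)^\top,\qquad \psi_l=\mathcal A_0^l\psi_0,\qquad E_r\psi=P_{s,s+r}[\psi(s+r,\cdot)](x).$$
The $\psi_l$ are polynomials in $(t,y,x)$ with bounded coefficients. Iterating Dynkin's formula, with $n=\lceil\alpha/2\rceil$, gives
$$
E_\Delta\psi_0=\sum_{l=1}^n\frac{\Delta^l}{l!}\psi_l(s,x)
+\sum_{l=0}^{n-1}\int_0^\Delta\frac{(\Delta-r)^l}{l!}E_r[(\mathcal A-\mathcal A_0)\psi_l]\,dr
+\int_0^\Delta\frac{(\Delta-r)^n}{n!}E_r[\mathcal A\psi_n]\,dr .
$$
For $r\le2h^2$, every $L^q$ norm of $\|(s+r,X(s+r))-z_0\|$ is $O(h)$. The remainder terms are therefore bounded as follows.

- The term $l=0$ of the second sum is $O(\Delta(h^\alpha+h^{\beta+1}))$, because $\psi_0$ and $\nabla\psi_0$ are $O(h)$ along the path.
- The terms with $l\ge1$ of that sum are $O(\Delta^2h^\beta)$.
- The last integral is $O(\Delta^{n+1})$.

All three are $O(\Delta h^\alpha)$.

The regression function of $Y_a$ is $E_\Delta\psi_0/\Delta$. It is thus within $O(h^\alpha)$ of a polynomial in $(s,x,\Delta)$, whose value at $(t_0,x_0,0)$ is $\psi_1(z_0)=a(z_0)$. The conditional variance of $Y_a$ is bounded. Lemma 6 gives mean squared error $O(h^{2\alpha}+1/(Nh^{D+2}))$, as required. ∎

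**The estimators $\tilde b$ and $\tilde a$ in Theorem 5.** Condition on $R_1=1$, $S=s$, $X(S)=x$ and $\Delta$. By (U), replacing $R_2$ by $1$ changes the mean of $Y_b$ by at most $K\,\mathbb E|X(T)-x|\lesssim\sqrt\tau$. It changes the mean of $Y_a$ by at most $K\,\mathbb E|X(T)-x|^2\lesssim\tau$.

After this replacement, Itô's formula shows that the means are $b(s,x)+O(\sqrt\tau)$ and $a(s,x)+O(\tau)$, since $a,b\in C_b^{1,2}$. The variances of $Y_b$ and $Y_a$ are $O(1/\tau)$ and $O(1)$. Lemma 6 gives mean squared errors of order at most
$$
h^{2\beta}+\tau+\frac1{Nh^D\tau^2}\qquad\text{and}\qquad h^{2\alpha}+\tau^2+\frac1{Nh^D\tau}.
$$
The stated bandwidths give the stated rates. ∎

### A.3 Lower bounds

Fix nonzero functions $\chi\in C_c^\infty(-1,1)$ and $\phi\in C_c^\infty((-1,1)^d)$, where all moments of $\phi$ of order at most five vanish. Place $m\simeq h^{-D}$ disjoint boxes in $Q$, with centers $(s_j,x_j)$ and half-widths $h^\gamma$ in time and $h$ in space. For a function $F$ on $\mathbb R^d$ and $\omega\in\{\pm1\}^m$, put
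$$
F^j(t,x)=\chi\Big(\frac{t-s_j}{h^\gamma}\Big)F\Big(\frac{x-x_j}{h}\Big),\qquad F^\omega=\sum_j\omega_jF^j .
$$
If $F$ is a derivative of $\phi$, then scaling and Taylor's formula give $c\,h^\beta F^\omega\in\mathcal H^\beta(Cc)$, with $C$ independent of $h$ and $\omega$. The same holds with $\alpha$ in place of $\beta$.

All hypotheses below have $X(0)\sim N(0,\mathrm{Id})$ and
$$a=\mathrm{Id}+A,\qquad b=B,\qquad \lambda=\lambda_0+\Lambda.$$
Components that are not specified are zero. The perturbations have amplitude $\epsilon=ch^\beta$ or $\epsilon=ch^\alpha$, with $c$ small, so the triples are admissible. In the notation of Lemma 8, $\nu\lesssim\epsilon h^{-\eta}\to0$. That lemma shows that the density of $X(s)$ is bounded and converges uniformly to its unperturbed version. Hence Assumption 3 holds for the mechanisms used below, whose retention probabilities are bounded away from zero.

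**Lower bounds in Theorems 3 and 4.** Let the hazard act from time $0$, with no other dropout. We use four families.

(a) For $d\ge2$: $\ B=\epsilon(\partial_2\phi,-\partial_1\phi,0,\dots,0)^\omega$, with $\epsilon=ch^\beta$.

(b) For $d\ge2$: the upper left block of $A$ is $\epsilon\begin{pmatrix}\partial_2^2\phi&-\partial_1\partial_2\phi\\-\partial_1\partial_2\phi&\partial_1^2\phi\end{pmatrix}^{\omega}$, with $\epsilon=ch^\alpha$.

(c) For $d=1$: $\ A=2\epsilon h\,\phi^\omega$ and $B=\tfrac12\partial_xA$, with $\epsilon=ch^\beta$. This is admissible because $\alpha\le\beta+1$.

(d) For any $d$: $\ \lambda_0=1$ and $\Lambda=\epsilon\phi^\omega$, with $\epsilon=ch^\beta$.

There is no dropout in (a)–(c). Let $P_\omega$ be the law of one record, and let $P_*$ be its law when $A=B=\Lambda=0$. Treat dropout as an extra absorbing state. Let $\mathcal D_\omega(s,t)$ be the Kullback–Leibler divergence between the perturbed and unperturbed transitions from time $s$ to time $t$, averaged over the perturbed law at time $s$.

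*Reduction to transitions.* The laws of the state at time $t$ agree for $t\le t_-$. For $t>t_-$, their divergence is at most $\mathcal D_\omega(s,t)$ for every $s<t_-$, by the chain rule and data processing. Average this bound over $s\in(0,t_-/2)$, and apply the chain rule to the two visits. This gives
$$
\mathrm{KL}(P_\omega,P_*)\lesssim\int_{\Delta_*}^1\int_0^{1-\Delta}\mathcal D_\omega(s,s+\Delta)\,ds\,d\Delta, \tag{5}
$$
where $\Delta_*=0$ under (S) and $\Delta_*=\min(\Delta_0,t_-/2)$ under (L).

*One transition.* Let $\mathsf s$ be the score in Lemma 8. By that lemma, the $\chi^2$ divergence of a transition from $(s,x)$ in cases (a)–(c) is at most a constant times
$$\int\mathsf s^2p_0\,dy+\nu^4.$$

In case (d), both kernels are multiplied by $e^{-\Delta}$, and the absorbing state also contributes. Its unperturbed probability is at least $\Delta/2$. By the Feynman–Kac formula, its probability changes by at most $|\int\mathsf s\,p_0\,dy|+O(\nu^2\Delta^2)$. So the same bound holds in case (d), with the first term divided by $\Delta$.

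*Averaging over signs.* The score is linear in the perturbation, so $\mathsf s=\sum_j\omega_j\mathsf s_j$ and $\mathbb E_\omega\mathsf s^2=\sum_j\mathsf s_j^2$ for uniform $\omega$. In the score term, bound the density of $X(s)$ by a constant before averaging. For the remainder, note that $\nu^4\lesssim\epsilon^2h^{2\beta-4\eta}\le\epsilon^2h^4$. Since $mh^D\simeq1$, (5) and Lemma 9 give
$$\mathbb E_\omega\mathrm{KL}(P_\omega,P_*)\lesssim\epsilon^2\mathcal I_h,$$
where
$$
\mathcal I_h=\begin{cases}h^4\log(1/h)&\text{under (S), in cases (a), (c), (d)},\\ h^2&\text{under (S), in case (b)},\\ h^4&\text{under (L)}.\end{cases}
$$
Here we used
$$\int_0^1\frac{(\Delta\wedge h^2)^2}{\Delta}\,d\Delta\lesssim h^4\log(1/h),\qquad \int_0^1\frac{(\Delta\wedge h^2)^2}{\Delta^2}\,d\Delta\lesssim h^2.$$

Choose $h$ such that $N(\epsilon/c)^2h^D\mathcal I_h\simeq1$. For small $c$, Lemma 7 applies. It gives the lower bound $h^{2\beta}$ for $b$ from (a) and (c), and for $\lambda$ from (d). For $a$, it gives $h^{2\alpha}$ from (b) and $h^{2\beta+2}$ from (c). These are the asserted bounds. ∎

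**Lower bounds in Theorem 5(i).** For the drift, take $B=\epsilon(\phi,0,\dots,0)^\omega$ with $\epsilon=ch^\beta$. For the diffusion, take $A=\epsilon\phi^\omega\,\mathrm{Id}$ with $\epsilon=ch^\alpha$.

Under $\omega$, let $\pi$ be the function in Lemma 10. Retain a subject at the first visit with probability $\pi(0,X(0);S,X(S))$, and at the second with probability $\pi(S,X(S);T,X(T))$. This mechanism satisfies (U) and the condition on $R_1$.

Under the reference law $P_*$, let $X$ be a Brownian motion, retained with probabilities $1-S/2$ and $1-\Delta/2$. Revealing $X(0)$ can only increase the divergence. Both $S$ and $\Delta$ have bounded densities, so the chain rule and Lemma 10 give
$$
\mathrm{KL}(P_\omega,P_*)\lesssim\int_0^1\mu(\Delta)^2\min\{1,(\mu(\Delta)/\Delta)^6\}\,d\Delta .
$$

For the drift, $\mu(\Delta)\lesssim\epsilon\sqrt\Delta$. Splitting the integral at $\Delta=\epsilon^2$ shows that it is $O(\epsilon^6)$.

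For the diffusion, $\mu(\Delta)\lesssim\epsilon\max\{1,(\Delta/h^2)^{\eta/2}\}$. The range $\Delta\le h^2$ contributes $O(\epsilon^3)$. The remaining range contributes $O(\epsilon^8h^{-10})$, which is $O(\epsilon^3)$ because $\epsilon\le h^2$.

Lemma 7 therefore applies with $h=N^{-1/(6\beta+D)}$ and $h=N^{-1/(3\alpha+D)}$, respectively. ∎

**Proof of Theorem 5(ii).** Take $a=\mathrm{Id}$ and $b=\epsilon\nabla\Psi$, where $\Psi\neq0$ is smooth and supported in the interior of $Q$. By Girsanov's theorem and Itô's formula, the log-likelihood ratio of a path on $[s,t]$ against Brownian motion is
$$
\epsilon\Psi(t,X(t))-\epsilon\Psi(s,X(s))-\int_s^t\Big(\epsilon\,\partial_t\Psi+\frac\epsilon2\operatorname{tr}\nabla^2\Psi+\frac{\epsilon^2}2|\nabla\Psi|^2\Big)(r,X(r))\,dr .
$$
This is uniformly $O(\epsilon)$. Hence $|p_0/p-1|\lesssim\epsilon$ everywhere, and $p=p_0$ for $t\le t_-$.

Fix $\epsilon>0$ so small that $|p_0/p-1|\le\min(\Delta_0,t_-)/8$. Use the dropout mechanism of the preceding proof. Under (L), the last statement of Lemma 10 applies at both visits. The data therefore have exactly the law $P_*$, which is also obtained with $b=0$. ∎

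## Appendix B Two standard lemmas

**Lemma 6.** *Consider polynomial least squares of fixed degree on a box, rescaled to the unit cube. Suppose the expected number of design points in the box is $n\ge N^c$, and their rescaled density is bounded above and below. Suppose the regression function is within $\delta$ of a polynomial $P$ of that degree, and the conditional variance is at most $v$. Then, outside a design event of probability $O(\exp(-N^{c'}))$, the fitted coefficients estimate those of $P$ with conditional bias $O(\delta)$ and conditional variance $O(v/n)$.*

*Proof.* By the Chernoff and Hoeffding inequalities, outside such an event the number of points is of order $n$, and the normalized Gram matrix has eigenvalues bounded below. The fitted coefficients are then linear in the responses with weights $O(1/n)$, and they reproduce polynomials exactly. ∎

The next lemma is a form of Assouad's lemma (Tsybakov, 2009, Section 2.7).

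**Lemma 7.** *Suppose that under $P_\omega$ the target function is $f_0+\sum_{j\le m}\omega_jf_j$, where the $f_j$ have disjoint supports in $Q$. If $N\,\mathbb E_\omega\mathrm{KL}(P_\omega,P_*)\le m/8$ for some law $P_*$, then the minimax risk is at least $\frac m4\min_j\|f_j\|_{L^2}^2$.*

*Proof.* The mutual information between a uniform $\omega$ and the data is at most $m/8$. Since the $\omega_j$ are independent, it is at least the sum of the mutual informations between the individual $\omega_j$ and the data.

By Pinsker's inequality, the $j$th of these is at least $\frac12\mathrm{TV}_j^2$, where $\mathrm{TV}_j$ is the total variation distance between the laws of the data given $\omega_j=\pm1$. So the average of the $\mathrm{TV}_j$ is at most $1/2$. Any estimator therefore misclassifies at least $m/4$ signs in expectation. Each misclassified sign costs at least $\|f_j\|_{L^2}^2$. ∎

## Appendix C Perturbations of the heat kernel

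Let $\eta=\min\{1/2,(\beta-2)/2\}$. Let $|A|_\eta$ be the $\eta$-Hölder seminorm for the distance $|t-t'|^{1/2}+|x-x'|$. For smooth, compactly supported $A,B,\Lambda$, put
$$
\mu(\Delta)=\|A\|_\infty+|A|_\eta\Delta^{\eta/2}+\|B\|_\infty\Delta^{1/2}+\|\Lambda\|_\infty\Delta,\qquad \nu=\mu(1).
$$
Let $p$ be the kernel with coefficients $(\mathrm{Id}+A,B,\Lambda)$, where $\Lambda$ may have either sign. Write $\Delta=t-s$ and $w=y-x$. Let $p_0$ and $G$ be the densities of $N(0,\Delta\,\mathrm{Id})$ and $N(0,\frac98\Delta\,\mathrm{Id})$ at $w$. A direct calculation gives
$$
\int G^{l+1}p_0^{-l}\,dy\lesssim1\qquad\text{for }0\le l\le7. \tag{6}
$$
For $\varrho\in(0,1)$, put $q=\varrho(1-\varrho)\Delta$, and define the Brownian bridge average
$$\bar F=\mathbb E\,F(s+\varrho\Delta,\ x+\varrho w+\sqrt q\,\xi),\qquad \xi\sim N(0,\mathrm{Id}).$$

**Lemma 8.** *If $\nu$ is sufficiently small, then*
$$|p-p_0|\lesssim\mu(\Delta)\,G,\qquad |p-p_0-\mathsf s\,p_0|\lesssim\nu^2G,$$
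*where*
$$
\mathsf s=\Delta\int_0^1\Big\{\tfrac12\bar A:\Big(\frac{ww^\top}{\Delta^2}-\frac{\mathrm{Id}}\Delta\Big)+\frac w\Delta\cdot\big(\bar B-\varrho\,\overline{\operatorname{div}A}\big)+\frac{\varrho^2}2\overline{\operatorname{div}\operatorname{div}A}-\varrho\,\overline{\operatorname{div}B}-\bar\Lambda\Big\}\,d\varrho .
$$

*Proof.* For $\kappa\in[0,1]$, let $p_\kappa$ be the kernel for the perturbation $\kappa(A,B,\Lambda)$. Let $Z_\kappa$ be the density of $N(0,\Delta(\mathrm{Id}+\kappa A(t,y)))$ at $w$, and put
$$
H_\kappa=\kappa\Big\{\tfrac12\big(A(s,x)-A(t,y)\big):\nabla_x^2+B(s,x)\cdot\nabla_x-\Lambda(s,x)\Big\}Z_\kappa .
$$
Levi's series is $p_\kappa=\sum_{n\ge0}Z_\kappa*H_\kappa^{*n}$, where $*$ integrates over the intermediate time and state.

For small $\nu$, the covariance of $Z_\kappa$ is at most $\frac{17}{16}\Delta\,\mathrm{Id}$. Polynomial factors in $|w|/\sqrt\Delta$ can therefore be absorbed into $G$. For $l=0,1,2$, this gives
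$$
|\partial_\kappa^lZ_\kappa|\lesssim\|A\|_\infty^lG,\qquad |\partial_\kappa^lH_\kappa|\lesssim\nu^{\max(l,1)}\Delta^{\eta/2-1}G .
$$
The kernel $G$ satisfies the Chapman–Kolmogorov identity. Hence the $n$th term of the series is at most $C^{n+1}\nu^nG$. Its second $\kappa$-derivative is at most $(n+1)^2C^{n+1}\nu^{\max(n,2)}G$. Summing gives
$$p_\kappa\lesssim G,\qquad |\partial_\kappa^2p_\kappa|\lesssim\nu^2G.$$

The first claim follows from $p=Z_1+p*H_1$, together with $|Z_1-p_0|\lesssim\|A\|_\infty G$ and
$$|H_1|\lesssim\big(|A|_\eta\Delta^{\eta/2-1}+\|B\|_\infty\Delta^{-1/2}+\|\Lambda\|_\infty\big)G.$$

For the second claim, by Taylor's formula it remains to identify $\dot p=\partial_\kappa p_\kappa|_{\kappa=0}$. Let $P^\kappa$ be the transition operators, and put $V=\frac12A:\nabla^2+B\cdot\nabla-\Lambda$. For $\varphi\in C_c^\infty$, Duhamel's formula reads
$$P^\kappa_{s,t}\varphi-P^0_{s,t}\varphi=\kappa\int_s^tP^\kappa_{s,r}VP^0_{r,t}\varphi\,dr.$$
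Divide by $\kappa$ and let $\kappa\to0$. Derivatives commute with $P^0$, so conditioning on the endpoint gives
$$
\int\dot p\,\varphi\,dy=\Delta\int_0^1\!\!\int p_0\big(\tfrac12\bar A:\nabla^2\varphi+\bar B\cdot\nabla\varphi-\bar\Lambda\varphi\big)\,dy\,d\varrho .
$$
Integrate by parts, using $\nabla_yp_0=-p_0w/\Delta$ and $\nabla_y\bar F=\varrho\,\overline{\nabla F}$. This yields $\dot p=\mathsf s\,p_0$. ∎

**Lemma 9.** *Let $\mathsf s_j$ be the score of the $j$th bump in one of the families (a)–(d). For fixed $\Delta$,*
$$
\iiint\mathsf s_j^2\,p_0\,dy\,dx\,ds\ \lesssim\ \epsilon^2h^D(\Delta\wedge h^2)^2\times
\begin{cases}\Delta^{-1}&\text{(a)},\\ \Delta^{-2}&\text{(b)},\\ \Delta^{-1}+h^2\Delta^{-2}&\text{(c)},\\ 1&\text{(d)}.\end{cases}
$$

*Proof.* Let $F$ be $\phi$ or one of its derivatives. Its Fourier transform vanishes to order six at the origin. By Plancherel's identity and scaling, for fixed $\Delta$, $w$ and $\varrho$,
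$$
\big\|\overline{F^j}\big\|_{L^2(ds\,dx)}\lesssim h^{D/2}(1+q/h^2)^{-3}.
$$
Since $q\ge\frac12\Delta\min(\varrho,1-\varrho)$, we also have
$$
\Delta\int_0^1(1+q/h^2)^{-2}\,d\varrho\lesssim\Delta\wedge h^2 .
$$
By Minkowski's inequality, a term $\Delta\int_0^1\overline{F^j}\,d\varrho$ thus has $L^2(ds\,dx)$ norm $O(h^{D/2}(\Delta\wedge h^2))$. The same holds with any bounded weight in $\varrho$.

In case (a), $\operatorname{div}B=0$, so the integrand of $\mathsf s$ is $w\cdot\bar B/\Delta$. In case (b), $\operatorname{div}A=0$, so only its first term remains. In case (d), the integrand is $-\bar\Lambda$. Under $p_0$, the vector $w/\sqrt\Delta$ is standard normal, and these three bounds follow.

In case (c), the integrand is
$$
\tfrac12\bar A\Big(\frac{w^2}{\Delta^2}-\frac1\Delta\Big)+\Big(\frac12-\varrho\Big)\frac w\Delta\,\overline{\partial_xA}-\frac{\varrho(1-\varrho)}2\,\overline{\partial_x^2A}.
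$$
The functions $A$, $\partial_xA$ and $\partial_x^2A$ have amplitudes of order $\epsilon h$, $\epsilon$ and $\epsilon/h$. The first two terms therefore contribute the factors $h^2\Delta^{-2}$ and $\Delta^{-1}$. For the third, use $\varrho(1-\varrho)\le(h^2/\Delta)(1+q/h^2)$. It then contributes $h^2\Delta^{-2}$ as well. ∎

The last lemma shows how dropout at a bounded rate can hide a perturbation.

**Lemma 10.** *Let $\Lambda=0$ and let $\nu$ be small. There is a function $\pi(s,x;t,y)$ with $\max(1-\Delta,3/8)\le\pi\le1$ and $\int\pi p\,dy=1-\Delta/2$ that has the following property. Consider the law that has sub-density $\pi p$ and puts its remaining mass on dropout. Its $\chi^2$ divergence from the corresponding law with sub-density $(1-\Delta/2)p_0$ is at most a constant times*
$$\mu(\Delta)^2\min\{1,(\mu(\Delta)/\Delta)^6\}.$$
*If $|p_0/p-1|\le\Delta/8$ for all $y$, then the two laws coincide.*

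*Proof.* Put
$$e=p_0/p-1,\qquad e'=e\,\mathbf 1\{|e|\le\Delta/8\},\qquad \pi=(1-\Delta/2)\Big(1+e'-\int e'p\,dy\Big).$$
Since $|e'-\int e'p\,dy|\le\Delta/4$, the range of $\pi$ and the value of $\int\pi p\,dy$ are as claimed. In particular, both laws give dropout the same probability.

Let $\delta=(e-e')p=(p_0-p)\mathbf 1\{|e|>\Delta/8\}$. As $\int ep\,dy=0$,
$$
\pi p-(1-\Delta/2)p_0=-(1-\Delta/2)\Big(\delta-p\int\delta\,dy\Big).
$$
If $\delta\equiv0$, the two laws coincide. In general, $(\int\delta)^2\le\int\delta^2/p_0$ by Cauchy–Schwarz, and $\int p^2/p_0\lesssim1$ by Lemma 8 and (6). So the divergence is at most a constant times $\int\delta^2/p_0$.

Where $\delta\ne0$, we have $p_0\le p+|p-p_0|\le9|p-p_0|/\Delta$. Therefore
$$
\int\frac{\delta^2}{p_0}\le\min\Big\{\int\frac{(p-p_0)^2}{p_0},\ \Big(\frac9\Delta\Big)^6\int\frac{(p-p_0)^8}{p_0^7}\Big\}.
$$
The first bound of Lemma 8 and (6) complete the proof. ∎

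## References

Aue, A., Hörmann, S. and Ofner, M. (2026). Inference for sparsely sampled Gauss–Markov processes under outcome-dependent dropout. arXiv:2609.23617.

Bal, G. and Uhlmann, G. (2013). Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. *Comm. Pure Appl. Math.* 66.

Bibbona, E. and Ditlevsen, S. (2013). Estimation in discretely observed diffusions killed at a threshold. *Scand. J. Stat.* 40.

Chorowski, J. and Trabs, M. (2016). Spectral estimation for diffusions with random sampling times. *Stochastic Process. Appl.* 126.

Comte, F. and Genon-Catalot, V. (2020). Nonparametric drift estimation for i.i.d. paths of stochastic differential equations. *Ann. Statist.* 48.

Della Maestra, L. and Hoffmann, M. (2022). Nonparametric estimation for interacting particle systems: McKean–Vlasov models. *Probab. Theory Related Fields* 182.

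Diggle, P. and Kenward, M. G. (1994). Informative drop-out in longitudinal data analysis. *Appl. Statist.* 43.

Duffie, D. and Glynn, P. (2004). Estimation of continuous-time Markov processes sampled at random time intervals. *Econometrica* 72.

Friedman, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall.

Ganguly, A., Mitra, R. and Zhou, J. (2025). Nonparametric learning of stochastic differential equations from sparse and noisy data. arXiv:2508.11597.

Gobet, E., Hoffmann, M. and Reiß, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* 32.

Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: generating moment implications for continuous-time Markov processes. *Econometrica* 63.

Huang, Y. (2026). Nonparametric drift estimation for multidimensional stochastic differential equations under censoring. arXiv:2607.24088.

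Ladyzhenskaya, O. A., Solonnikov, V. A. and Ural'tseva, N. N. (1968). *Linear and Quasi-linear Equations of Parabolic Type.* American Mathematical Society.

Lions, J.-L. and Malgrange, B. (1960). Sur l'unicité rétrograde dans les problèmes mixtes paraboliques. *Math. Scand.* 8.

Mohammadi, N., Santoro, L. V. and Panaretos, V. M. (2024). Nonparametric estimation for SDE with sparsely sampled paths: an FDA perspective. *Stochastic Process. Appl.* 167.

Rubin, D. B. (1976). Inference and missing data. *Biometrika* 63.

Stanton, R. (1997). A nonparametric model of term structure dynamics and the market price of interest rate risk. *J. Finance* 52.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

Woodbury, M. A. and Manton, K. G. (1977). A random-walk model of human mortality and aging. *Theor. Popul. Biol.* 11.

Zhou, Y. and Müller, H.-G. (2024). Dynamic modeling of sparse longitudinal data and functional snippets with stochastic differential equations. arXiv:2306.10221.
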